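\documentclass[amsfonts, amsmath, amssymb, aps, pra, twocolumn, a4paper, floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{physics}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\newcommand{\dist}{\mathrm{dist}_{\mathrm{Tr}}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\delta}
\newcommand{\Din}{D_{\mathrm{in}}}
\newcommand{\Dout}{D_{\mathrm{out}}}

\begin{document}

\title{Optimal quantum interpolation of smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give circuits that interpolate one copy of an unknown, smooth, non-periodic function from $n$ to $n+m$ qubits, and prove that their error and gate count scale optimally. Let $h=2^{-n}$. A single rotation between the middle data qubit and the new register reaches error $O(h^{3/2})$, an order that Quantum Cosine Transform interpolation cannot exceed with its $O((n+m)^2)$ gates. A cascade of rotations reaches $O(h^2)$ with $O(m+\log n)$ gates, and no deterministic circuit improves on that error or attains it with asymptotically fewer gates. Allowing any fixed probability of heralded failure gives error $O(h^r)$ for data with $r$ derivatives, with $O(m)$ gates whatever the value of $n$. For pixel averages and $r\ge3$ we determine the whole trade-off: the optimal error at failure probability $\delta\le1/2$ is $\Theta(h^r(\delta+h^2)^{1-r/2})$. The circuits extend to multi-layer images in any dimension.
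\end{abstract}

\maketitle

\section{Introduction}

The cost of writing generic data into the amplitudes of a quantum register grows with the number of grid points. Interpolation lets one pay for a coarse grid and still hand a fine one to the next routine. The saving depends on how fast the error falls with the coarse spacing $h=2^{-n}$, and on how many gates it takes to add $m$ qubits to the $n$ that hold the data.

Here we improve both quantities and prove matching lower bounds. Our circuits use no Fourier-like transform. They read the slope of the data from a few qubits at widely spaced positions in the register and rotate it into the new qubits. Only $O(\log n)$ data qubits are touched.

The simplest interpolation appends qubits in the state $\ket{+}$ and has error of order $h$ \cite{jaksch}. Resampling of wavefunctions was studied in Ref.~\cite{kitaev}, and interpolation with the Quantum Fourier Transform (QFT) in Refs.~\cite{ripoll,molina}. Our starting point is the work of Ramos-Calderer \cite{ramos}, who introduced a Quantum Cosine Transform (QCT) scheme for natural data, with $O((n+m)^2)$ gates, and a variant on the last $s$ qubits, the $s$-QCT, whose cost does not depend on $n$. These two schemes were assessed numerically. On non-periodic data, however smooth, the worst-case errors of the QFT, QCT and $s$-QCT are at least of order $h^{1/2}$, $h^{3/2}$ and $2^{-s}h$.

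Later work includes a nearest-neighbor upsampler \cite{tumbiolo} and block encodings of linear interpolation for multilevel solvers \cite{jin,childs}. Closest to our aim, Guzman, Tiunov and Aolita \cite{guzman} use splines and $\mathrm{poly}(n,m)$ gates to reach error $O(h^2)$. Their guarantee concerns the measurement probabilities of positive periodic data, with the output left entangled with an ancilla. Ours is in trace-distance, for complex and non-periodic data. High orders are available to methods that start from a classical description of the function \cite{moosa,dixit}, or that learn one from many preparations of the state \cite{aguirre}. We use one copy and no such description.

Several known ideas enter the construction. The $k$-th qubit of a smooth state departs from $\ket{+}$ by an amount of order $2^{-k}$, which is exploited for uploading in Refs.~\cite{marin,bohun}. Writing an estimate as a coarse term plus small corrections is the principle of multilevel methods \cite{giles}. Polynomials have low tensor rank \cite{oseledets}, and low-rank states can be expanded along a tree \cite{malz}. The lower bounds rest on the fact that two states can be pulled apart only probabilistically \cite{chefles}. To our knowledge, the interpolation circuits and the bounds below are new.

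Sec.~\ref{sec:one} sets up the problem and gives the single-rotation scheme. Sec.~\ref{sec:multi} builds the cascade and its heralded version, and Sec.~\ref{sec:limits} shows that they are optimal. Sec.~\ref{sec:images} treats images and compares the methods. All derivations are in the appendices.

\section{Single-rotation interpolation for smooth distributions}\label{sec:one}

We first fix the encoding and the figure of merit. A function $f:[0,1]\to\mathbb{C}$ is represented on the grid $x_j=(j+\frac12)h$ by
\begin{equation}\label{eq:enc}
    \ket{f_n}=2^{-n/2}\sum_{j=0}^{2^n-1}\int f(x_j+h\tau)\,d\mu(\tau)\,\ket{j}.
\end{equation}
For \textit{point samples}, $\mu$ is the unit mass at $0$. A probability density $P$ is then encoded by $f=\sqrt{P}$. For \textit{pixel averages}, which model images, $\mu$ is uniform on $[-\frac12,\frac12]$. Results hold for both unless we say otherwise. The $\ell_2$ norm $\nm{f_n}$ is the root mean square of the data, and the register holds $\ket{f_n}/\nm{f_n}$. Its qubits are $q_1,\dots,q_n$, and flipping $q_k$ moves $x_j$ by $2^{-k}$.

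For $r\ge2$, let $\mathcal{F}_r$ be the class of nonzero $f\in C^r[0,1]$ with
\begin{equation}\label{eq:class}
    \Lambda:=\max_{1\le a\le r}\nm{f^{(a)}}_\infty\le\nm{f_{n+m}}.
\end{equation}
For any other $f\in C^r$, our upper bounds hold after multiplication by $\Lambda/\nm{f_{n+m}}$. We take $m\ge1$ and $n\ge\ell:=\lceil\log r\rceil$, with logarithms in base 2. The positive constants $c$ and $C$, and those implied by $O$, $\Omega$ and $\Theta$, depend only on $r$ unless stated otherwise.

An \textit{interpolator} is a circuit, independent of $f$, that receives one copy of the coarse state and ancillas in $\ket{0}$. It returns the $n$ data qubits in place, followed by $m$ new ones, and may announce failure. It is built from measurements and arbitrary one- and two-qubit gates, each of unit cost, and SWAP counts as a gate. It has failure probability $\delta$ and error $\eps$ if, for every $f\in\mathcal{F}_r$, it succeeds with probability at least $1-\delta$, and its output given success is within $\eps$ of $\ket{f_{n+m}}/\nm{f_{n+m}}$ in the trace-distance $\dist(\rho,\rho')=\frac12\nm{\rho-\rho'}_1$. It is \textit{deterministic} if $\delta=0$.

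The basic scheme comes from the expansion
\begin{equation}\label{eq:first}
    \ket{f_{n+m}}=\ket{f_n}\ket{w_0}+h\ket{f'_n}\ket{w_1}+O(\Lambda h^2).
\end{equation}
Here $\ket{w_0}=\ket{+}^{\otimes m}$, and $\ket{w_1}=2^{-m/2}\sum_iy_i\ket{i}$ is the ramp with $y_i=(i+\frac12)2^{-m}-\frac12$. The ramp is orthogonal to $\ket{w_0}$ and has norm $\kappa\le1/\sqrt{12}$. Hadamard gates give the first term, so the task is to supply the second.

Any data qubit can provide the slope. With $H=2^{-k}$, the operator $\Delta_k=-(2/H)\ketbra{+}{-}$ on $q_k$ replaces two amplitudes a distance $H$ apart by their difference quotient. We therefore start from $\ket{f_n}\ket{w_0}$ and apply $e^{A_k}$, where
\begin{equation}\label{eq:A}
    A_k=h\left(\Delta_k\otimes\ketbra{w_1}{w_0}-\Delta_k^\dagger\otimes\ketbra{w_0}{w_1}\right).
\end{equation}
This is a rotation by the angle $2\kappa h/H$ in the plane of $\ket{-}\ket{w_0}$ and $\ket{+}\ket{w_1}$. The span of $\ket{w_0}$ and $\ket{w_1}$ can be held in one qubit and expanded at the end, so the whole circuit has $m$ two-qubit gates, see App.~\ref{app:circuit}. Its error on $\mathcal{F}_2$, derived in App.~\ref{app:cascade}, is
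\begin{equation}\label{eq:one}
    \eps\le\frac{hH}{4\sqrt3}+\frac{h^2}{12H}+\frac{h^2}{3}.
\end{equation}

The first term is the error of the difference quotient, and it favors nearby points. The second is due to unitarity: the rotation removes amplitude from the component it reads. This term favors distant points, for which a smaller angle suffices. The middle qubit, $k=\lceil n/2\rceil$, balances the two and gives
\begin{equation}\label{eq:middle}
    \eps\le0.27\,h^{3/2}+\tfrac13h^2 .
\end{equation}
The full QCT scheme has no better order than this, even on a linear function, see App.~\ref{app:fourier}.

\section{Multi-scale interpolation of arbitrary order}\label{sec:multi}

Smoother data allow better slope estimates. Let $p=2^\ell\ge r$, and let $\mathcal{D}$ be the $p\times p$ matrix that sends the values at $0,\dots,p-1$ of a polynomial of degree below $p$ to the values of its derivative. For a \textit{level} $k$ with $\ell\le k\le n$, define
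\begin{equation}\label{eq:stencil}
    \Delta_k=2^k\,\mathcal{D}\quad\text{acting on }q_{k-\ell+1},\dots,q_k .
\end{equation}
For $r=2$ this is the operator used above. We keep Eq.~\eqref{eq:A} as the definition of $A_k$, and set $\Delta_0=0$ and $A_0=0$.

\textbf{Deterministic interpolation.} The conflict in Eq.~\eqref{eq:one} is resolved by taking most of the slope from distant points and only small corrections from nearby ones. Choose levels $\ell\le k_1\le\dots\le k_t\le n$, put $k_0=0$ and $k_{t+1}=n$, and apply to $\ket{f_n}\ket{w_0}$ the cascade
\begin{equation}\label{eq:cascade}
    R_1R_2\cdots R_t,\qquad R_j=\exp(A_{k_j}-A_{k_{j-1}}).
\end{equation}
The finest correction acts first. Each large rotation then finds the ramp almost empty and has little to rotate back. Every $R_j$ is a gate on at most $3\ell$ qubits, and the circuit has $O(m+t)$ gates and depth $O(t+\log m)$. We show in App.~\ref{app:cascade} that
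\begin{equation}\label{eq:master}
    \eps\le Ch^2\sum_{j=1}^{t+1}2^{\,k_j-(r-1)k_{j-1}}.
\end{equation}

The levels can therefore grow geometrically with ratio $r-1$. Writing $\sigma_t=\sum_{i=0}^t(r-1)^i$, a choice of $t$ levels that equalizes the terms gives
\begin{equation}\label{eq:fixedt}
    \eps\le C(t+1)\,h^{2-1/\sigma_t}.
\end{equation}
For $r=3$, one, two and three levels yield the orders $5/3$, $13/7$ and $29/15$, all at a cost independent of $n$.

For $r\ge3$ we can instead take
\begin{equation}\label{eq:levels}
    k_j=k_1+2^{j-1}+j-2,
\end{equation}
for as long as this does not exceed $n$. With $k_1=\ell$ the sum in Eq.~\eqref{eq:master} is bounded by a constant, and we obtain
\begin{equation}\label{eq:det}
    \eps\le Ch^2\quad\text{with }O(m+\log n)\text{ gates}.
\end{equation}

\textbf{Heralded interpolation.} Going past second order requires a non-unitary step, and one such step is enough. Eq.~\eqref{eq:first} continues with terms $h^a\ket*{f^{(a)}_n}\ket{w_a}$, where $\ket{w_a}$ encodes a polynomial of degree $a$ given in App.~\ref{app:local}. Define $\Pi=1\otimes\ketbra{w_0}{w_0}$ and
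\begin{equation}\label{eq:T}
\begin{split}
    E&=\sum_{a=1}^{r-1}h^a\Delta_{k_1}^a\otimes\ketbra{w_a}{w_0},\\
    T&=1+E-E^\dagger(1-\Pi).
\end{split}
\end{equation}
We replace $R_1$ by $T$ in the cascade. The part $1+E$ performs polynomial interpolation at level $k_1$. The last term vanishes on $\ket{f_n}\ket{w_0}$ and makes $T$ unitary up to $O(4^{k_1-n})$. A multiple of $T$ can then be applied with one flag qubit, and fails with a probability of that order. The level $k_1$ thus sets the balance between error and failure.

This gives our main result, proved in App.~\ref{app:herald}. Let $r\ge3$, $0\le\delta\le\frac12$ and $\db=\delta+h^2$. There is an interpolator that succeeds with probability at least $1-\delta$ on every input state, smooth or not, and satisfies
\begin{align}
    \eps&\le C\,h^r\,\db^{\,1-r/2},\label{eq:main}\\
    \text{gates}&=O\!\left(m+\log\log(4/\db)\right).\label{eq:gates}
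\end{align}
It uses at most one qubit besides the $n+m$ of the output. At $\delta=0$ this is Eq.~\eqref{eq:det}. At any fixed $\delta>0$ the error is $O(h^r)$, with $O(m)$ gates and depth logarithmic in $m$.

The gain for data uploading is direct. Error $\eps$ on $\mathcal{F}_r$ requires $\Omega(\eps^{-2/3})$ uploaded amplitudes with the QCT. The cascade needs $O(\eps^{-1/2})$, and the heralded scheme at fixed $\delta$ needs $O(\eps^{-1/r})$.

\section{Limits on accuracy and gate count}\label{sec:limits}

Two smooth functions can be slightly easier to distinguish on the fine grid than on the coarse one. A deterministic circuit cannot increase their trace-distance, and a heralded one can increase it by at most a factor $1/(1-\delta)$. This leads to the following bounds, derived in App.~\ref{app:lower}. They allow any number of ancillas and mixed outputs, and they use only positive test functions.

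\textbf{Deterministic circuits.} For $r\ge2$, a deterministic interpolator that touches $s$ data qubits, in any positions, has
\begin{equation}\label{eq:lows}
    \eps\ge c\,h^{2-1/\sigma_s}\ge c\,h^2 .
\end{equation}
Second order is therefore the limit for every $r$. For $r=2$ each level uses one qubit, so Eqs.~\eqref{eq:fixedt} and \eqref{eq:lows} show that the best order with $s$ qubits is exactly $2-1/(s+1)$. If the touched qubits are the $s$ least significant ones, then
\begin{equation}\label{eq:lowblock}
    \eps\ge c\,2^{-s}h .
\end{equation}
No choice of transform on blocks of fixed size can lift the $s$-QCT above first order.

\textbf{Heralded circuits.} Every interpolator with $\delta\le\frac12$ has $\eps\ge ch^r$. For pixel averages, it has
\begin{equation}\label{eq:lowpix}
    \eps\ge c\,h^r\,\db^{\,1-r/2}.
\end{equation}
Hence Eq.~\eqref{eq:main} is optimal for pixel averages at every $\delta\le\frac12$. For point samples it is optimal at $\delta=0$ and at fixed $\delta>0$.

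\textbf{Gate count.} Let $r\ge3$ and fix any $C_1$. For either encoding, an interpolator with $\delta\le\frac12$ and $\eps\le\min(\frac12,C_1h^r\db^{\,1-r/2})$ has
\begin{equation}\label{eq:lowgates}
    \text{gates}=\Omega\!\left(m+\log\log(4/\db)\right),
\end{equation}
with a constant that depends on $r$ and $C_1$. This matches Eq.~\eqref{eq:gates}. In particular, the $\log n$ in Eq.~\eqref{eq:det} is necessary.

\section{Resampling of natural images}\label{sec:images}

\textbf{Multi-layer images.} We adopt the encoding of Ref.~\cite{ramos}, with one register for each of $d$ axes and a label register for the layers. The one-dimensional circuit runs on all axes in parallel, with failure probability $\delta/d$ on each. As in that work, the label is untouched and extra layers cost nothing. Suppose that the derivatives of orders $1$ to $r\ge3$ along each axis are bounded by the root mean square of the fine data. The failure probability is then at most $\delta$, and
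\begin{equation}\label{eq:ddim}
    \eps\le C\,d\,h^r\left(\delta/d+h^2\right)^{1-r/2},
\end{equation}
see App.~\ref{app:images}. No mixed derivatives are needed.

\textbf{Edges.} Natural data also contain jumps, and a slope read across a jump is meaningless. This does not spoil the order of the method. For a one-dimensional signal of total variation $V$, the same circuits as in Eq.~\eqref{eq:main} give trace-distance at most
\begin{equation}\label{eq:bv}
    C\,V h^{1/2}/\nm{f_{n+m}},
\end{equation}
and no interpolator has a better order on such signals, see App.~\ref{app:images}.

Table~\ref{tab:comparison} compares the methods. The cascade has a higher order than the QCT, and its gate count depends on $n$ logarithmically rather than quadratically. The heralded scheme keeps the $n$-independent cost of the $s$-QCT and raises the order from $1$ to $r$.

\begin{table}[t]
    \centering
    \begin{tabular}{|l||c|c|}
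        \hline
        Method & Error & Gates\\\hline
        Appending $\ket{+}$ \cite{jaksch} & $\Theta(h)$ & $O(m)$\\
        QFT \cite{ripoll,molina,ramos} & $\Omega(h^{1/2})$ & $O((n+m)^2)$\\
        QCT \cite{ramos} & $\Omega(h^{3/2})$ & $O((n+m)^2)$\\
        $s$-QCT \cite{ramos} & $\Omega(2^{-s}h)$ & $O((s+m)^2)$\\
        Splines$^*$ \cite{guzman} & $O(h^2)$ & $\mathrm{poly}(n,m)$\\\hline
        Single rotation & $O(h^{3/2})$ & $O(m)$\\
        Cascade & $\Theta(h^2)$ & $\Theta(m+\log n)$\\
        Heralded, fixed $\delta$ & $\Theta(h^r)$ & $\Theta(m)$\\\hline
    \end{tabular}
    \caption{Worst-case trace-distance on $\mathcal{F}_r$, $r\ge3$, and gate count. Only the last method can fail. The starred error is the one stated in Ref.~\cite{guzman}, for the measurement probabilities of positive periodic data.}
    \label{tab:comparison}
\end{table}

\section{Conclusion}

We have found the optimal error and gate count for deterministic interpolation of non-periodic data with three or more derivatives, namely $\Theta(4^{-n})$ and $\Theta(m+\log n)$. A small probability of heralded failure removes the second-order limit together with the dependence of the gate count on $n$. For pixel averages, the circuits are optimal throughout the range between these two regimes.

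The results are worst-case bounds with constants that depend on $r$, and we have not tested them on photographs. As in Ref.~\cite{ramos}, we count gates with arbitrary angles between arbitrary pairs of qubits. Compiling to Clifford+$T$ adds a factor logarithmic in the precision \cite{ross}. The second-order limit also refers to the whole class $\mathcal{F}_r$. For point samples known to be smooth and periodic, the QFT reaches higher orders without failing.

Two questions remain open. We have not determined the optimal error for point samples when $\delta$ is positive but tends to zero with $h$. It would also be useful to optimize the dependence on $r$, so that the order can grow with $n$ for analytic data.

\appendix

\section{Local expansion and slope estimates}\label{app:local}

In the appendices we omit kets where no confusion arises. We write $v_a=\ket*{f^{(a)}_n}$ and $\psi=v_0\otimes w_0$. Norms of encoded vectors are root mean squares, so a bound on every sampled value is also a bound on the norm. For nonzero vectors $\phi$ and $\phi'$, the trace-distance of the normalized states is the sine of their angle, which is at most $\nm{\phi-\phi'}/\nm{\phi'}$. By Eq.~\eqref{eq:class}, an output vector within $\Lambda\eps$ of $f_{n+m}$ therefore has error at most $\eps$.

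Let $b_a$ be the polynomial of degree $a$ for which $\int b_a^{(a')}d\mu$ equals $1$ if $a'=a$ and $0$ otherwise. These conditions fix its coefficients one at a time, from the leading one down. For point samples $b_a(y)=y^a/a!$, and for pixel averages one gets the shifted Bernoulli polynomials of the Euler--Maclaurin formula. In both cases $b_0=1$ and $b_1=y$. Define
\begin{equation}
    \ket{w_a}=2^{-m/2}\sum_{i=0}^{2^m-1}\int b_a(y_i+2^{-m}\tau)\,d\mu(\tau)\,\ket{i}.
\end{equation}
The entries of $w_a$ are a polynomial of degree $a$ in $i$, and $\nm{w_a}\le\max_{|y|\le1/2}|b_a(y)|\le C$ for $a<r$.

We claim that, for $2\le r'\le r$,
\begin{equation}\label{eq:expansion}
    \Big\lVert f_{n+m}-\sum_{a<r'}h^a\,v_a\otimes w_a\Big\rVert\le C\Lambda h^{r'}.
\end{equation}
The fine value with index $(j,i)$ is $\int f(x_j+h(y_i+2^{-m}\tau))\,d\mu$. A polynomial $Q$ of degree below $r'$ satisfies
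\begin{equation}
    Q(x_j+hy)=\sum_{a<r'}h^ab_a(y)\int Q^{(a)}(x_j+h\tau)\,d\mu(\tau),
\end{equation}
because all derivatives in $y$ of the two sides have the same $\mu$-averages. The values of the difference in Eq.~\eqref{eq:expansion} on cell $j$ are thus unchanged if $f$ is replaced by its Taylor remainder $u$ of order $r'$ at $x_j$. The bound $|u^{(a)}(x_j+hy)|\le\Lambda|hy|^{r'-a}/(r'-a)!$ proves the claim. For $r'=2$, the fine value and the terms $a=0,1$ contribute at most $\frac18$, $\frac1{24}$ and $\frac18$ times $\Lambda h^2$, so one can take $C=\frac13$.

Next, for a level $k$, $H=2^{-k}$ and $1\le a<r$,
\begin{equation}\label{eq:slope}
    \nm{\Delta_k}\le C/H,\qquad\nm{\Delta_k^av_0-v_a}\le C\Lambda H^{r-a}.
\end{equation}
The first bound is immediate. For the second, let $g(x)=\int f(x+h\tau)\,d\mu$ on $[h/2,1-h/2]$. The values of $v_a$ are $g^{(a)}(x_j)$, and the derivatives of $g$ of orders $1$ to $r$ are bounded by $\Lambda$. With the other qubits fixed, the qubits in Eq.~\eqref{eq:stencil} run over $p$ grid points of spacing $H$. On these points, $\Delta_k^a$ returns exactly the $a$-th derivative of any polynomial of degree below $r$. Subtract from $g$ its Taylor polynomial of degree $r-1$ at the point under consideration. The remainder is at most $\Lambda(pH)^r/r!$ on the $p$ points, and its $a$-th derivative vanishes at that point. Applying $H^{-a}\mathcal{D}^a$ to it gives Eq.~\eqref{eq:slope}.

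\section{Circuit for the new register}\label{app:circuit}

Let $\mathcal{P}_m$ be the space of $m$-qubit vectors whose entries are a polynomial of degree below $p$ in the index. It has dimension $2^{\min(\ell,m)}$ and contains $w_0,\dots,w_{r-1}$. Fix an isometry $G_m$ from $\min(\ell,m)$ qubits onto $\mathcal{P}_m$, with $G_m\ket{0}=w_0$.

The operators $R_j$ and $T$ keep the new register inside $\mathcal{P}_m$. We can therefore apply $G_m^\dagger R_jG_m$ and $G_m^\dagger TG_m$ in their place, and apply $G_m$ once at the end. These act on at most $3\ell$ and $2\ell$ qubits, respectively.

If $m\le\ell$, then $G_m$ is a gate on at most $\ell$ qubits. Otherwise put $m'=\lceil m/2\rceil$ and $m''=\lfloor m/2\rfloor$. A polynomial of degree below $p$ in $i=2^{m''}i'+i''$ has degree below $p$ in each of $i'$ and $i''$. Hence $\mathcal{P}_m\subseteq\mathcal{P}_{m'}\otimes\mathcal{P}_{m''}$, and
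\begin{equation}
    G_m=(G_{m'}\otimes G_{m''})\,J,
\end{equation}
where $J=(G_{m'}\otimes G_{m''})^\dagger G_m$ is an isometry into at most $\min(2\ell,m)$ qubits. Recursion gives a binary tree of height at most $\lceil\log m\rceil$, with at most $m-1$ internal nodes, acting on the $m$ new qubits alone. For $r=2$ the internal nodes are two-qubit gates and the leaves are one-qubit gates.

Any unitary on $b$ qubits is an exact product of $O(4^b)$ CNOT and one-qubit gates \cite{shende}. A scheme with $t$ levels thus has $O(m+t)$ gates and depth $O(t+\log m)$.

\section{Distance for the deterministic schemes}\label{app:cascade}

For anti-Hermitian $B$, the spectral theorem gives
\begin{equation}\label{eq:exp}
\begin{split}
    \nm{(e^B-1)\phi}&\le\nm{B\phi},\\
    \nm{(e^B-1-B)\phi}&\le\tfrac12\nm{B}\,\nm{B\phi}.
\end{split}
\end{equation}

Consider first the single rotation. A difference quotient of $g$ over a distance $H$ is at most $\Lambda$ in modulus, and differs from $g'$ at either endpoint by at most $\Lambda H/2$. Thus $\nm{A_k\psi}\le\kappa h\Lambda$, while $\nm{A_k}=2\kappa h/H$. By Eq.~\eqref{eq:exp}, $e^{A_k}\psi$ is within $\kappa^2h^2\Lambda/H$ of $\psi+h\Delta_kv_0\otimes w_1$. This vector is within $\kappa h\Lambda H/2$ of $\psi+hv_1\otimes w_1$, which is within $\Lambda h^2/3$ of $f_{n+m}$. Adding the three terms gives Eq.~\eqref{eq:one}. For $k=\lceil n/2\rceil$ we have $\sqrt{h/2}\le H\le\sqrt h$, and Eq.~\eqref{eq:middle} follows.

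For the cascade, put $H_j=2^{-k_j}$ and $B_j=A_{k_j}-A_{k_{j-1}}$. By Eq.~\eqref{eq:slope},
\begin{equation}
    \nm{\Delta_{k_j}v_0-v_1}\le C\Lambda H_j^{r-1}.
\end{equation}
This also holds for $j=0$, where $\Delta_0=0$ and $H_0=1$. Define the ideal intermediate vectors
\begin{equation}
    \phi_j=\psi+h(\Delta_{k_t}-\Delta_{k_j})v_0\otimes w_1,\quad0\le j\le t.
\end{equation}
They satisfy $\phi_t=\psi$ and $\phi_{j-1}=\phi_j+B_j\psi$, so that
\begin{equation}
\begin{split}
    R_j\phi_j-\phi_{j-1}={}&(R_j-1-B_j)\psi\\
    &+(R_j-1)(\phi_j-\psi).
\end{split}
\end{equation}
Since $H_t\le H_j\le H_{j-1}$, both $\nm{B_j\psi}$ and $\nm{\phi_j-\psi}$ are at most $C\Lambda hH_{j-1}^{r-1}$, and $\nm{B_j}\le Ch/H_j$. By Eq.~\eqref{eq:exp}, step $j$ makes an error of at most $C\Lambda h^2H_{j-1}^{r-1}/H_j$. The later steps are unitary and do not enlarge it. Hence
\begin{equation}\label{eq:steps}
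    \nm{R_i\cdots R_t\psi-\phi_{i-1}}\le C\Lambda h^2\sum_{j=i}^t\frac{H_{j-1}^{r-1}}{H_j}.
\end{equation}
Finally, Eq.~\eqref{eq:expansion} with $r'=2$ gives
\begin{equation}
    \nm{\phi_0-f_{n+m}}\le C\Lambda\left(hH_t^{r-1}+h^2\right).
\end{equation}
The first of these terms is the term $j=t+1$ of Eq.~\eqref{eq:master}, and the second is absorbed by the term $j=1$. This proves Eq.~\eqref{eq:master}.

For Eq.~\eqref{eq:fixedt}, take $k_j=\max(\ell,\lceil n\sigma_{j-1}/\sigma_t\rceil)$. Because $\sigma_0=1$ and $\sigma_j-(r-1)\sigma_{j-1}=1$, every exponent in Eq.~\eqref{eq:master} is at most $n/\sigma_t+\ell$.

For $r\ge3$ and the levels of Eq.~\eqref{eq:levels}, the offsets $\nu_j=2^{j-1}+j-2\ge0$ obey $\nu_j-2\nu_{j-1}=4-j$. Also $k_{t+1}=n<k_1+\nu_{t+1}$. Therefore $k_j-(r-1)k_{j-1}\le4-j-(r-2)k_1$ for $2\le j\le t+1$, and
\begin{equation}\label{eq:sum}
    \sum_{j=2}^{t+1}2^{\,k_j-(r-1)k_{j-1}}\le8H_1^{r-2}.
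\end{equation}
From $2^{t-1}-1\le\nu_t\le n-k_1$ we get
\begin{equation}\label{eq:count}
    t\le1+\log(n-k_1+1).
\end{equation}
Setting $k_1=\ell$ yields Eq.~\eqref{eq:det}.

\section{Distance and success probability for the heralded scheme}\label{app:herald}

Use the levels of Eq.~\eqref{eq:levels} and put $\theta=h/H_1\le1$. The $a$-th term of $E$ has norm at most $C\theta^a$. Thus $\nm{E}\le C\theta$, and $\nm{\Pi E}\le C\theta^2$ because $w_1$ is orthogonal to $w_0$. Write
\begin{equation}
    T=1+Y+\Pi E,\quad Y=(1-\Pi)E-E^\dagger(1-\Pi).
\end{equation}
Since $Y$ is anti-Hermitian, $(1+Y)^\dagger(1+Y)=1+Y^\dagger Y$. Hence $\nm{T^\dagger T-1}\le\gamma\theta^2$ for some $\gamma\ge1$ that depends only on $r$. The operator $K=T/\sqrt{1+\gamma\theta^2}$ then obeys
\begin{equation}
    1-2\gamma\theta^2\le K^\dagger K\le1 .
\end{equation}
We apply the isometry $\phi\mapsto K\phi\otimes\ket{0}+\sqrt{1-K^\dagger K}\,\phi\otimes\ket{1}$, which takes a gate on at most $2\ell+1$ qubits, and measure the flag. On every input the outcome $0$ has probability at least $1-2\gamma\theta^2$.

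On success the output is proportional to $TR_2\cdots R_t\psi$. By Eqs.~\eqref{eq:steps} and \eqref{eq:sum} and $\nm{T}\le C$, this vector is within $C\Lambda h^2H_1^{r-2}$ of $T\phi_1$. Using $T\psi=\psi+E\psi$,
\begin{equation}
\begin{split}
    T\phi_1={}&\psi+h\Delta_{k_t}v_0\otimes w_1+\sum_{a=2}^{r-1}h^a\Delta_{k_1}^av_0\otimes w_a\\
    &+(T-1)(\phi_1-\psi).
\end{split}
\end{equation}
The second line has norm at most $C\theta\Lambda hH_1^{r-1}=C\Lambda h^2H_1^{r-2}$. By Eq.~\eqref{eq:slope} and Eq.~\eqref{eq:expansion} with $r'=r$, the first line differs from $f_{n+m}$ by at most
\begin{equation}
    C\Lambda\Big(hH_t^{r-1}+\sum_{a=2}^{r}h^aH_1^{r-a}\Big)\le C\Lambda h^2H_1^{r-2}.
\end{equation}
Here we used $h\le H_1$ and the last term of the sum in Eq.~\eqref{eq:sum}. Altogether,
\begin{equation}\label{eq:theta}
    \eps\le Ch^2H_1^{r-2}=Ch^r\theta^{2-r}.
\end{equation}

It remains to choose $k_1$. If $\delta<2\gamma4^\ell h^2$, then $h^2\le\db\le Ch^2$, and the deterministic scheme of Eq.~\eqref{eq:det} satisfies Eqs.~\eqref{eq:main} and \eqref{eq:gates}. Otherwise let $k_1$ be the largest integer with $2\gamma4^{k_1-n}\le\delta$. Then $\ell\le k_1<n$, the failure probability is at most $\delta$, and $\theta^2>\delta/(8\gamma)\ge\db/(16\gamma)$. Eq.~\eqref{eq:theta} gives Eq.~\eqref{eq:main}, and Eq.~\eqref{eq:count} with $n-k_1=\log(1/\theta)$ gives Eq.~\eqref{eq:gates}.

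\section{Lower bounds}\label{app:lower}

\textbf{Distance after postselection.} Let $\mathcal{M}$ be completely positive and trace non-increasing, and let the states $\alpha$ and $\beta$ have success probabilities $P_\alpha,P_\beta>0$ and normalized outputs $\alpha',\beta'$. Then
\begin{equation}\label{eq:post}
    \dist(\alpha',\beta')\le\frac{\dist(\alpha,\beta)}{\max(P_\alpha,P_\beta)}.
\end{equation}
Bounds of this kind are known, see Ref.~\cite{gavorova} for related ones, and the proof is short. Say $P_\alpha\ge P_\beta$, and let $Q$ project onto the positive part of $\alpha'-\beta'$. Then $P_\alpha\dist(\alpha',\beta')$ is at most
\begin{equation}
    \Tr[Q(P_\alpha\alpha'-P_\beta\beta')]=\Tr[\mathcal{M}^\dagger(Q)(\alpha-\beta)],
\end{equation}
and this is at most $\dist(\alpha,\beta)$ since $0\le\mathcal{M}^\dagger(Q)\le1$.

Each argument below compares the constant function $1$ with a test function. We write $\Din$ for the distance between the two inputs and $\Dout$ for the distance between the two targets. For $\delta\le\frac12$, Eq.~\eqref{eq:post} shows that the actual outputs are at distance at most $(1+2\delta)\Din$. The constant $c_0\in(0,1]$ is small enough that each test function is at least $\frac12$ and has derivatives of orders $1$ to $r$ bounded by $\frac12$, so it lies in $\mathcal{F}_r$.

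\textbf{Gaps among the touched qubits.} Let $S$ be the set of indices of the data qubits on which the circuit can act. Take $0\le k<n$ such that $k=0$ or $k+1\notin S$, and let $k'$ be the smallest element of $S\cup\{n+1\}$ above $k$. We show that
\begin{equation}\label{eq:gap}
    \delta\le\frac{4^{k'-n}}{100}\quad\Longrightarrow\quad\eps\ge c\,h^2\,2^{\,k'-(r-1)k}.
\end{equation}

Put $\lambda=c_02^{-(r-1)k}$. If $k=0$, use $f=e^{\lambda x}$. If $k\ge1$, fix a smooth real function $\chi$ of period $1$ with $\chi(x)=x$ on $[0,\frac12]$, and use
\begin{equation}
    f(x)=\exp\!\big(c_02^{-rk}\chi(2^kx)\big).
\end{equation}
The exponent and its first $r$ derivatives are $O(c_0)$, and we take it to be at most $\frac18$ in modulus. In this second case we condition on the untouched qubit $q_{k+1}$ being $0$, which commutes with the circuit. On the corresponding cells, $f=\exp[\lambda(x\bmod2^{-k})]$.

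Pixel averages of an exponential are proportional to its point samples. In both cases and both encodings, the input and the target are therefore product states. The qubits $i\le k$ are in $\ket{+}$, and every later qubit, apart from the conditioned one, is proportional to
\begin{equation}
    \ket{+}-z_i\ket{-},\qquad z_i=\tanh(\lambda2^{-i-1}).
\end{equation}
This includes the new qubits $i=n+1,\dots,n+m$ of the target.

Now discard the untouched qubits, so that $\Din$ refers to the qubits in $S$, and $\Dout$ to those and the new ones. For the constant function all qubits are in $\ket{+}$, the circuit succeeds with probability at least $1-\delta$, and its output is within $\eps$ of the target. For $f$, the conditioning event has probability at least $\frac12e^{-1/2}>\frac14$ in the target. We may assume $\eps<\frac14$, so it also has positive probability in the output. By Eq.~\eqref{eq:post}, the conditioned output is within $4\eps$ of the conditioned target. The triangle inequality gives
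\begin{equation}\label{eq:five}
    5\eps\ge\Dout-\Din-2\delta\Din .
\end{equation}

Each qubit has squared overlap $1/(1+z_i^2)$ with $\ket{+}$. Hence
\begin{equation}
    \Din^2\le\sum_{i\ge k'}z_i^2\le\frac{\lambda^24^{-k'}}{3}\le\frac1{12},
\end{equation}
and, keeping only the first new qubit,
\begin{equation}
    \Dout^2-\Din^2\ge(1-\Din^2)\frac{z_{n+1}^2}{1+z_{n+1}^2}\ge\frac{\lambda^2h^2}{20}.
\end{equation}
The last step uses $z_{n+1}^2/(1+z_{n+1}^2)=\sinh^2y/\cosh2y\ge y^2/1.04$ for $y=\lambda h/4\le\frac18$. Since $h\le2^{1-k'}$,
\begin{equation}
    \Dout-\Din\ge\frac{\lambda^2h^2/20}{2\Din+\lambda h/\sqrt{20}}\ge\frac{\lambda h^22^{k'}}{40}.
\end{equation}
The assumption on $\delta$ gives $2\delta\Din\le\lambda h^22^{k'}/80$. Then Eq.~\eqref{eq:five} yields $\eps\ge\lambda h^22^{k'}/400$, which is Eq.~\eqref{eq:gap}.

\textbf{Deterministic circuits.} If $S$ consists of the last $s$ qubits, then $k=0$ and $k'=n-s+1$ give Eq.~\eqref{eq:lowblock}. For general $S=\{k_1<\dots<k_s\}$, set $k_0=0$ and $k_{s+1}=n+1$, and let $\Gamma$ be the largest of the numbers $k_j-(r-1)k_{j-1}$. Eq.~\eqref{eq:gap} applies to the pair $(k_{j-1},k_j)$ if $j=1$ or $k_j\ge k_{j-1}+2$. Any other pair has exponent at most $1\le k_1$, and is dominated by the first pair. Thus $\eps\ge ch^22^\Gamma$. Iterating $k_j\le(r-1)k_{j-1}+\Gamma$ gives $n+1\le\Gamma\sigma_s$, and Eq.~\eqref{eq:lows} follows.

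\textbf{Aliasing.} The function $f=1+c_0h^r\sin(2\pi x/h)$ has the same coarse data as the constant, in both encodings. On the fine grid the sine has mean zero and root mean square at least $\sqrt2/\pi$. Hence $\Din=0$ and $2\eps\ge\Dout\ge ch^r$.

\textbf{Pixel averages.} Let $k\ge0$ be the smallest integer with $\delta\le4^{k-n}/10$. Then $4^{k-n}\le40\db$. If $k\ge n-1$, then $\db\ge1/160$ and Eq.~\eqref{eq:lowpix} follows from aliasing. Otherwise take
\begin{equation}
    f=1+\eta\cos(2\pi2^kx),\qquad\eta=c_02^{-rk}.
\end{equation}
On a grid of $b\ge k+2$ qubits, the samples of the cosine have mean zero and mean square $\frac12$. Averaging over a pixel multiplies them by $\mathrm{sinc}(\pi2^{k-b})$, where $\mathrm{sinc}\,x=\sin x/x$. The angle between $f_b$ and the uniform state thus has tangent
\begin{equation}
    \xi_b=\frac{\eta}{\sqrt2}\,\mathrm{sinc}(\pi2^{k-b}),
\end{equation}
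which increases with $b$ and lies in $[\eta/2,1]$. With $\omega=\pi2^{k-n}$ we have $\xi_{n+1}/\xi_n=1/\cos(\omega/2)\ge1+\omega^2/8$. The trace-distance is $\xi/\sqrt{1+\xi^2}$, whose derivative is at least $\frac13$ on $[0,1]$. So $\Dout-\Din\ge\xi_n\omega^2/24$ and $\Din\le\xi_n$, and
\begin{equation}
    2\eps\ge\xi_n\Big(\frac{\omega^2}{24}-2\delta\Big)\ge\frac{c_0}{10}\,h^2\,2^{-(r-2)k}.
\end{equation}
Substituting $2^k\le\sqrt{40\db}/h$ gives Eq.~\eqref{eq:lowpix}.

\textbf{Gate count.} Let $k_0$ now be the smallest integer with $4^{k_0-n}\ge100\db$. It is positive, and $4^{k_0-n}<400\db$. The assumed accuracy therefore implies
\begin{equation}\label{eq:assumed}
    \eps\le20^{r-2}C_1\,h^2\,2^{-(r-2)k_0}.
\end{equation}
Suppose $k_0\le n$. Let $k_1<\dots<k_s$ be the elements of $S$ above $k_0$, and set $k_{s+1}=n+1$. Whenever $k_j\ge k_{j-1}+2$, Eq.~\eqref{eq:gap} applies to that pair. Comparison with Eq.~\eqref{eq:assumed} gives
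\begin{equation}
    k_j-k_0\le(r-1)(k_{j-1}-k_0)+\Gamma,
\end{equation}
where $\Gamma\ge1$ depends only on $r$ and $C_1$. The same inequality is trivial if $k_j=k_{j-1}+1$. Iteration yields
\begin{equation}
    \tfrac12\log\frac1{400\db}<n+1-k_0\le\Gamma\sigma_s\le\Gamma(r-1)^{s+1}.
\end{equation}
Thus $|S|\ge\log\log(4/\db)/\log(r-1)-O(1)$. This is also true if $k_0>n$, since then $\db>1/100$.

Each new qubit must be acted on as well. Otherwise it stays in $\ket{0}$, at distance $1/\sqrt2>\eps$ from its target $\ket{+}$ for $f=1$. A gate acts on at most two qubits, so there are at least $\max(m,|S|)/2$ gates. As $m\ge1$, this proves Eq.~\eqref{eq:lowgates}.

\section{Images and edges}\label{app:images}

Let $I$ be the linear map from the coarse vector to the unnormalized output, that is, $Iv_0=TR_2\cdots R_t\psi$, or the same with $R_1$ in place of $T$. With failure probability $\delta/d$ we have $\nm{I}^2\le1+\delta/(2d)$, so $\nm{I}^d\le2$. Let $X$ and $X'$ be the sampling maps $f\mapsto f_n$ and $f\mapsto f_{n+m}$. The difference $(IX)^{\otimes d}-X'^{\otimes d}$ equals
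\begin{equation}
    \sum_{i=1}^d(IX)^{\otimes(i-1)}\otimes(IX-X')\otimes X'^{\otimes(d-i)}.
\end{equation}
In term $i$, sample the other axes first. For each layer and each of their grid points, this leaves a function of the $i$-th coordinate. It is an average of $f$ over parallel lines, so it obeys the same derivative bounds. Apply the one-dimensional vector estimate to each such function and take the root mean square. The remaining factors $I$ contribute at most $2$, and summing over $i$ gives Eq.~\eqref{eq:ddim}. The bound on $K^\dagger K$ is an operator inequality, so the success probability is at least $(1-\delta/d)^d\ge1-\delta$.

Now let $f$ be one-dimensional with total variation $V$. The cells combined by $\Delta_k$ lie in one dyadic interval of length $pH$, and $\mathcal{D}$ annihilates constants. On an interval where $f$ has variation $V_b$, the values of $\Delta_k^av_0$ are thus at most $CH^{-a}V_b$. Since $\sum_bV_b^2\le V^2$,
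\begin{equation}
    \nm{\Delta_k^av_0}\le CVH^{1/2-a}.
\end{equation}
The same argument on single cells gives $\nm{f_{n+m}-\psi}\le Vh^{1/2}$. By Eq.~\eqref{eq:exp}, $\nm{(R_j-1)\psi}\le CVhH_j^{-1/2}$, and $\nm{(T-1)\psi}=\nm{E\psi}$ obeys this bound with $j=1$. Telescoping the product gives
\begin{equation}
    \nm{Iv_0-\psi}\le CVh\sum_{j=1}^tH_j^{-1/2}\le CVh^{1/2},
\end{equation}
because the levels are distinct and at most $n$. This proves Eq.~\eqref{eq:bv}. For optimality, add $\frac12\sin(2\pi x/h)$ to the constant function on a single cell. The variation is $2$ and the coarse data do not change, while the target moves by $\Omega(h^{1/2})$.

\section{Distance for QFT and QCT interpolation of a ramp}\label{app:fourier}

The slow decay of Fourier and cosine coefficients of non-periodic functions is classical. We record the discrete bounds used in Table~\ref{tab:comparison}. Take $f=1+x\in\mathcal{F}_r$, for which the two encodings agree and $\nm{f_{n+m}}\le2$. Let $N=2^n$ and $L=2^{n+m}\ge2N$. Both schemes pad a spectrum with zeros, so their error is at least half the norm of $f_{n+m}$ on the padded modes.

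The QFT scheme leaves the modes $N/2\le k<N$ empty. There the coefficient of $f_{n+m}$ has modulus
\begin{equation}
    \frac1{2L\sin(\pi k/L)}\ge\frac1{2\pi k},
\end{equation}
and summing the squares gives $\eps=\Omega(h^{1/2})$.

The QCT scheme leaves the cosine modes $k\ge N$ empty. For odd $k$, the orthonormal type-II cosine coefficient of $f_{n+m}$ has modulus
\begin{equation}
    \frac{\cos(\pi k/2L)}{\sqrt2\,L^2\sin^2(\pi k/2L)}\ge\frac{2\sqrt2\,\cos(\pi k/2L)}{\pi^2k^2}.
\end{equation}
For $N\le k\le3N/2$ the cosine is at least $\cos(3\pi/8)$, and summing the squares gives $\eps=\Omega(h^{3/2})$.

\end{document}
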